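# A local limit theorem and sharp convergence rates for join-the-shortest-queue in the Halfin–Whitt regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman proved that the stationary join-the-shortest-queue system with $n$ servers and a fixed finite buffer is within $O(n^{-1/2})$ of its diffusion limit, for test functions with two bounded derivatives. We prove a local limit theorem with error $O(n^{-1/2})$ in exponentially weighted total variation. It holds uniformly over all buffer sizes, including infinite buffers. We deduce that the Wasserstein distance to the limit, and also Braverman's distance, have exact order $n^{-1/2}$. The Kolmogorov distance decays more slowly. It is asymptotic to a constant times $n^{-\alpha/2}$, where $\alpha\in(0,1)$ is determined by a zero of a parabolic cylinder function.

## 1. Introduction

### 1.1 The model

There are $n$ exponential servers of rate one, each with a buffer of size $b\in\{1,2,\dots,\infty\}$. Jobs arrive in a Poisson stream of rate $\Lambda=n-\beta\sqrt n$, where $\beta>0$ is fixed. Each job joins a shortest queue (JSQ), and is lost if all buffers are full. Let $Q_j$ be the stationary number of servers with at least $j$ jobs, and put

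$$\delta=n^{-1/2},\qquad I=n-Q_1,\qquad K=Q_2,\qquad T=\sum_{j\ge3}Q_j,\qquad X=(\delta I,\delta K).$$

Let $Y=(Y_1,Y_2)$ have the stationary law of the reflected diffusion on $\mathbb R_+^2$ given by

$$dY_1=(\beta-Y_1-Y_2)\,dt+\sqrt2\,dW+dU,\qquad dY_2=-Y_2\,dt+dU. \tag{1}$$

Here $W$ is a standard Brownian motion, and $U$ is nondecreasing and increases only when $Y_1=0$. The full state vectors are $\mathbf X=(\delta I,\delta Q_2,\delta Q_3,\dots)$ and $\mathbf Y=(Y_1,Y_2,0,\dots)$.

We write $|\cdot|$ for the $\ell^1$ norm and $d_W$ for the associated Wasserstein-1 distance. The distance $d_{\mathcal M_2}$ is the supremum of $|Eh(\mathbf X)-Eh(\mathbf Y)|$ over functions $h$ of finitely many coordinates whose first and second partial derivatives are bounded by one. Thus $d_{\mathcal M_2}\le d_W$. The Kolmogorov distance is $d_{\rm Kol}(X,Y)=\sup_{x\in\mathbb R^2}|P(X\le x)-P(Y\le x)|$.

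### 1.2 Previous results

Eschenfeldt and Gamarnik [8] proved process-level convergence to (1). For $b=\infty$, Braverman [4] proved $\mathbf X\Rightarrow\mathbf Y$, without a rate, and $EQ_3=O(1)$. Banerjee and Mukherjee [1, 2] studied the tails of $Y$ and its behaviour for small and large $\beta$. Recently You [12, Theorem 3] proved stationary convergence in Wasserstein distances of order $p<2$, again without a rate, for a class of infinite-buffer policies that contains JSQ.

To my knowledge, the best quantitative result is Braverman's [6, Theorem 1]:

$$d_{\mathcal M_2}(\mathbf X,\mathbf Y)\le C(b,\beta)\,n^{-1/2}\qquad\text{for } b<\infty. \tag{2}$$

Its proof needs a finite buffer and smooth test functions, and it gives no lower bound. Smoothing turns (2) into $d_W=O(n^{-1/4})$ for fixed finite $b$.

### 1.3 New results

Throughout, $c,C,\theta,n_0$ are positive constants that depend **only on $\beta$**. The values of $c$ and $C$ may change from line to line. All statements hold for $n\ge n_0$ and **all** $1\le b\le\infty$, and all limits are uniform in $b$.

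Let $\Pi$ be a unit-rate Poisson process independent of $Y$, and define

$$\hat I=\lfloor Y_1/\delta\rfloor,\qquad \hat K=\Pi(Y_2/\delta),\qquad \hat X=(\delta\hat I,\delta\hat K).$$

**Theorem 1 (local limit theorem).** We have $ET\le Ce^{-c\sqrt n}$ and

$$\sum_{i,k\ge0}e^{\theta(i+k)/\sqrt n}\,\big|P(I=i,K=k)-P(\hat I=i,\hat K=k)\big|\le \frac{C}{\sqrt n}. \tag{3}$$

The order is exact: the total variation distance satisfies $d_{TV}(X,\hat X)\ge c/\sqrt n$.

**Theorem 2 (sharp Wasserstein rate).**

$$\frac c{\sqrt n}\le d_{\mathcal M_2}(\mathbf X,\mathbf Y)\le d_W(\mathbf X,\mathbf Y)\le \frac C{\sqrt n}.$$

Moreover, for $h\in C^2(\mathbb R_+^2)$,

$$|Eh(X)-Eh(Y)|\le \frac{C\|h\|_*}{\sqrt n},\qquad \|h\|_*=\sup_x e^{-\theta|x|}\big(|h|+|\partial_1h|+|\partial_2^2h|\big)(x). \tag{4}$$

In particular, every mixed moment converges at rate $O(n^{-1/2})$.

**Theorem 3 (exact Kolmogorov asymptotics).** Let $\alpha=\alpha(\beta)$ be the smallest zero of $\nu\mapsto D_\nu(-\beta)$, where $D_\nu$ is the parabolic cylinder function. Then $0<\alpha<1$, and $\alpha\to0$ as $\beta\to\infty$. There is $A=A(\beta)>0$ such that $P(Y_2\le y)\sim Ay^\alpha$ as $y\downarrow0$, and

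$$d_{\rm Kol}(X,Y)\sim P(Q_2=0)\sim A\,\Gamma(1+\alpha)\,n^{-\alpha/2}\qquad(n\to\infty).$$

So the $O(n^{-1/2})$ Kolmogorov bound for the $M/M/n$ queue [7] fails for JSQ, for every $\beta$. Since $\Gamma(1+\alpha)<1$, Theorem 3 also shows that (3) would be false with $\lfloor Y_2/\delta\rfloor$ in place of $\hat K$.

### 1.4 Method

We use Braverman's prelimit generator comparison approach [5, 6]. It solves the Poisson equation of the Markov chain, interpolates the solution, and inserts the interpolant into the stationarity equation of the diffusion.

Our interpolant is a quadratic spline in the first coordinate and a Poisson transform in the second. The transform, familiar from the Poisson representation [10], turns the death process of $K$ exactly into the drift $-Y_2$. The remaining derivatives in $y_2$ are moved onto the density of $Y$, whose regularity we prove by the Mellin transform method (see [9]). We then need only first differences of the Poisson solution, and these can be bounded for nonsmooth test functions.

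The regeneration state in Section 4 is the discrete version of the one in [1]. The coupling there follows the classical use of couplings for gradient estimates [11]. Total variation approximations in the different setting of Gaussian limits appear in [3].

The only external facts about JSQ that we use are from [1, Theorems 2.1 and 3.3]. The diffusion (1) has a unique stationary law, this law is carried by $[0,\infty)\times(0,\infty)$, and $Ee^{c|Y|}<\infty$ for some $c>0$.

## 2. The stationary law of the diffusion

### 2.1 The stationarity equation

Let $\mathcal A=\partial_1^2+(\beta-y_1-y_2)\partial_1-y_2\partial_2$. Call $F$ *admissible* if it is a finite sum of products $u(y_1)\chi(y_2)$, where $u,\chi\in C^1[0,\infty)$, $u'$ is piecewise $C^1$, and $u,u',u'',\chi,\chi'$ grow at most polynomially. For such $F$,

$$E\,\mathcal AF(Y)+E\big[Y_2\,(\partial_1F+\partial_2F)(0,Y_2)\big]=0. \tag{5}$$

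Indeed, Itô's formula for the stationary process gives (5) with the second term replaced by $\int(\partial_1F+\partial_2F)(0,y)\,\nu(dy)$, where $\nu(\cdot)=E\int_0^1 1\{Y_2(t)\in\cdot\}\,dU(t)$. Applying it first to $F=\chi(y_2)$, with $\chi'$ compactly supported, shows that $\nu(dy)=y\,P(Y_2\in dy)$.

Let $\gamma(x)=e^{-(x-\beta)^2/2}$. Then

$$Y_1\text{ has a density bounded by }C\gamma. \tag{6}$$

To see this, let $v\ge0$ be continuous with compact support. Choose $u$ with $u'(x)=-\gamma(x)^{-1}\int_x^\infty v\gamma$. Then $u'\le0$ and $u''+(\beta-x)u'=v$. So (5) gives

$$Ev(Y_1)=E[Y_2u'(Y_1)]-u'(0)EY_2\le \frac{EY_2}{\gamma(0)}\int_0^\infty v\gamma .$$

### 2.2 The killed Ornstein–Uhlenbeck operator

Let $\mathcal H=L^2((0,\infty),\gamma\,dx)$, with norm $\|\cdot\|$ and pairing $\langle u,v\rangle=\int uv\gamma$. Let

$$Lu=u''+(\beta-x)u'=(\gamma u')'/\gamma,\qquad u(0)=0 .$$

Conjugation by $\gamma^{1/2}$ turns $-L$ into the Dirichlet harmonic oscillator $-\partial^2+(x-\beta)^2/4-1/2$ on the half-line. Hence $-L$ has an orthonormal basis of real eigenfunctions $\phi_j$, with simple eigenvalues $0<\alpha_0<\alpha_1<\cdots$ tending to infinity.

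Put $H_\nu(t)=e^{t^2/4}D_\nu(t)$. The $\alpha_j$ are the zeros of $\nu\mapsto D_\nu(-\beta)$, so $\alpha_0=\alpha$. Each $\phi_j$ is a multiple of $H_{\alpha_j}(x-\beta)$. We use the classical facts that $H_\nu'=\nu H_{\nu-1}$, that $H_\nu(t)\sim t^\nu$ as $t\to\infty$, and that $H_\nu>0$ for $\nu<0$. In particular, the $\phi_j$ and their derivatives grow at most polynomially.

The Rayleigh quotient $\|u'\|^2/\|u\|^2$ of $u=(x-\beta)^+$ equals one. This function is not an eigenfunction, so $\alpha<1$. The quotient of $\min(x,1)$ tends to zero as $\beta\to\infty$, so $\alpha\to0$.

Choose $\phi=\phi_0$ positive. Then $\phi''$ is a positive multiple of $\alpha(\alpha-1)H_{\alpha-2}(x-\beta)$, so $\phi$ is strictly concave. Therefore

$$\kappa:=E\big[Y_2^{1-\alpha}\big(\phi'(0)-\phi'(Y_1)\big)\big]>0 .$$

Fix $\alpha'$ with $\alpha<\alpha'<\min(1,\alpha_1)$.

### 2.3 Regularity in the second coordinate

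**Proposition 4.** There is a $C^1$ map $y\mapsto\rho_y$ from $(0,\infty)$ to the dual space $\mathcal H^*$ such that, for $v\in\mathcal H$, bounded Borel $\chi$, and $y>0$,

$$E[v(Y_1)\chi(Y_2)]=\int_0^\infty\rho_y(v)\chi(y)\,\frac{dy}y, \tag{7}$$

$$\|\rho_y\|+y\|\rho_y'\|\le Cy^\alpha e^{-cy}, \tag{8}$$

$$|\rho_y(v)-\kappa\langle v,\phi\rangle y^\alpha|\le C\|v\|\,y^{\alpha'}. \tag{9}$$

*Proof.* For $\operatorname{Re}s>0$ define $\Psi(s)v=E[v(Y_1)Y_2^s]$. By (6) and Cauchy–Schwarz, $\Psi$ is a holomorphic $\mathcal H^*$-valued function with $\|\Psi(s)\|\le C(EY_2^{2\operatorname{Re}s})^{1/2}$.

*Step 1: a resolvent bound.* For $u$ in the span of the $\phi_j$, put $Bu=u'(0)-u'$. Since $(\gamma u')'=\gamma Lu$ and $\gamma\le1$,

$$|\gamma(0)u'(0)|^2\le2\int_0^\infty|\gamma u'|\,|\gamma Lu|\le2\|u'\|\,\|Lu\|.$$

Also $\|u'\|^2\le\|u\|\|Lu\|$. So $B$ extends continuously to the domain of $L$ with its graph norm. Hence $\mathcal K(s)=B(s-L)^{-1}$ is a meromorphic family of bounded operators on $\mathcal H$. Its only possible poles are simple poles at the points $-\alpha_j$.

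Let

$$\Omega=\{s:\operatorname{Re}s\ge-\alpha',\ |s+\alpha|\ge\min(\alpha,\alpha'-\alpha)\}.$$

This set contains the line $\operatorname{Re}s=-\alpha'$ and the half-plane $\operatorname{Re}s\ge0$. It lies in $\{\operatorname{Re}s\ge-1\}$ and has positive distance from $\{-\alpha_j\}$. So $|s+\alpha_j|\ge c(1+|s|+\alpha_j)$ on $\Omega$. For $u=(s-L)^{-1}v$, the eigenfunction expansion gives

$$\|Lu\|\le C\|v\|,\qquad \|u'\|^2=\sum_j\frac{\alpha_j|\langle v,\phi_j\rangle|^2}{|s+\alpha_j|^2}\le\frac{C\|v\|^2}{1+|s|}.$$

Thus $\|\mathcal K(s)\|\le C(1+|s|)^{-1/4}$ on $\Omega$.

*Step 2: a functional equation.* Apply (5) to $F=u(y_1)y_2^s$, with $u$ in the span of the $\phi_j$ and $\operatorname{Re}s>1$. Since $u(0)=0$, we get $\Psi(s)(s-L)u=\Psi(s+1)Bu$. By density and analyticity,

$$\Psi(s)=\Psi(s+1)\mathcal K(s)\qquad(\operatorname{Re}s>0).$$

This identity continues $\Psi$ meromorphically to $\operatorname{Re}s>-1$. The only pole with $\operatorname{Re}s\ge-\alpha'$ is at $-\alpha$, and its residue is

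$$v\mapsto\langle v,\phi\rangle\,\Psi(1-\alpha)B\phi=\kappa\langle v,\phi\rangle.$$

Iterating the identity twelve times gives

$$\|\Psi(s)\|\le C(1+|s|)^{-3}\big(EY_2^{2\operatorname{Re}s+24}\big)^{1/2}\qquad(s\in\Omega). \tag{10}$$

*Step 3: inversion.* Put $\rho_y=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}s=1}\Psi(s)y^{-s}\,ds$. By (10), we may differentiate once under the integral and shift the contour. The function $\tau\mapsto\Psi(1+\mathrm i\tau)v$ is the Fourier transform of the finite measure $E[v(Y_1)Y_2;\log Y_2\in dt]$. Fourier inversion gives (7).

Shifting the contour to $\operatorname{Re}s=-\alpha'$ gives (9), and the same expansion for $y\rho_y'$ with $\alpha\kappa$ in place of $\kappa$. This proves (8) for $y$ in any bounded interval.

For large $y$, shift to $\operatorname{Re}s=p\ge1$. As $Y_2$ has an exponential moment,

$$\|\rho_y\|+y\|\rho_y'\|\le C\big(EY_2^{2p+24}\big)^{1/2}y^{-p}\le(C_1p/y)^p,$$

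with $C_1$ independent of $p$. Taking $p=y/(eC_1)$ completes the proof. ∎

Fix $\theta_0>0$ smaller than the constant $c$ in (8) and such that $Ee^{\theta_0|Y|}<\infty$.

**Corollary 5.** Let $g$ be a finite sum of products $v(y_1)\chi(y_2)$, where $v$ is bounded and Borel, $\chi$ is $C^1$, and $\chi$ and $y\chi'(y)$ are bounded. Then

$$|E[Y_2\,\partial_2g(Y)]|\le C\sup_y e^{-\theta_0|y|}|g(y)| .$$

*Proof.* By (7) and integration by parts, the expectation equals $-\int_0^\infty\rho_y'(g(\cdot,y))\,dy$. The boundary terms vanish by (8). Now use (8) and the fact that $e^{\theta_0x}\in\mathcal H$. ∎

For the rest of the paper we take $n_0$ large enough that $\Lambda\ge3n/4$, and we fix

$$\theta_1=\min\Big(1,\frac\beta{16}\Big),\qquad \theta=\min\Big(\frac{\theta_0}6,\frac{\theta_1}2,\frac1{4\beta+40}\Big),\qquad w(i,k)=e^{\theta\delta(i+k)} .$$

## 3. Moment bounds uniform in the buffer size

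Let $G_b$ be the generator of the occupancy process. Its total jump rate is at most $2n$, and each jump changes exactly one of $I,K,T$.

| Variable | Rate of $+1$ | Rate of $-1$ |
|---|---|---|
| $I$ | $n-I-K$ | $\Lambda1\{I>0\}$ |
| $K$ | $\Lambda1\{I=0,\,K<n\}$ | $K-Q_3$ |
| $T$ | at most $\Lambda 1\{K=n\}$ | $Q_3$ |

Write $x_1=\delta I$ and $x_2=\delta K$. Put

$$V=\delta(K+T-I)+\varphi(x_1),\qquad \varphi(x)=2\sqrt{x^2+16/\beta^2}.$$

Then $\delta(I+K+T)\le V\le\delta(I+K+T)+8/\beta$.

**Lemma 6.** There is $R=R(\beta)$ such that, for $0<t\le\theta_1$,

$$G_be^{tV}\le t\,e^{tV}\big(-\beta/8+C\,1\{x_1+x_2\le R\}\big). \tag{11}$$

Moreover, $Ee^{\theta_1V}\le C$ and $ET\le Ce^{-c\sqrt n}$.

*Proof.* The drift of $\delta(K+T-I)=\delta(\sum_jQ_j-n)$ is at most $\delta(\Lambda-Q_1)=x_1-\beta$. Since $\varphi'(0)=0$ and $0\le\varphi''\le\beta/2$, Taylor's formula gives

$$G_b\varphi(x_1)\le(\beta-x_1-x_2)\varphi'(x_1)+\beta/2.$$

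Hence

$$G_bV\le(x_1-\beta)\big(1-\varphi'(x_1)\big)-x_2\varphi'(x_1)+\beta/2 .$$

For a small $\epsilon>0$, the right side is at most $-\beta/4$ on $\{x_1\le\epsilon\}$. On $\{x_1\ge\epsilon\}$ it tends to $-\infty$ as $x_1+x_2\to\infty$, because $\varphi'(x_1)\ge\varphi'(\epsilon)>0$ and $\varphi'(\infty)=2$. So $G_bV\le-\beta/4+C1\{x_1+x_2\le R\}$ for some $R$.

The jumps of $V$ have size at most $\delta$, since $0\le\varphi'\le2$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we obtain $G_be^{tV}\le e^{tV}(tG_bV+2t^2)$. This gives (11).

Let $b<\infty$. Taking stationary expectations in (11) gives

$$Ee^{\theta_1V}\le C\,Ee^{\theta_1\delta T}.$$

The balance of flows across each level of $T$ gives $E[Q_3;T=j+1]\le nP(K=n,T=j)$. Since $Q_3\ge1$ when $T>0$,

$$E[e^{\theta_1\delta T};T>0]\le3n\,E[e^{\theta_1\delta T};K=n]\le3ne^{-\theta_1\sqrt n}\,Ee^{\theta_1V}.$$

For large $n$, these two displays give $Ee^{\theta_1V}\le C$. The second then gives $ET\le Ce^{-c\sqrt n}$, because $T\le(\theta_1\delta)^{-1}e^{\theta_1\delta T}$.

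Finally, fix $n$ and let $b\to\infty$. By the bound just proved, the stationary laws are tight on the countable state space of the infinite-buffer chain. Each balance equation involves finitely many states and does not depend on $b$ once $b$ is large. So every limit point is the stationary law of the infinite-buffer chain, which is irreducible and has bounded rates. Fatou's lemma gives both bounds for $b=\infty$. ∎

## 4. The Poisson equation for nonsmooth test functions

In this section $b=1$. The state space is $S=\{(i,k)\in\mathbb N^2:i+k\le n\}$, where $\mathbb N=\{0,1,\dots\}$. Write $G=G_1$ for the generator, $Z_t=(I_t,K_t)$ for the chain, and $\pi$ for its stationary law.

Let $h:\mathbb N^2\to\mathbb R$ be any function with $|h|\le w$, and put $\bar h=h-\pi h$. By Lemma 6, $|\bar h|\le Cw$.

**Proposition 7.** There is $f:S\to\mathbb R$ with $Gf=-\bar h$ such that, whenever the arguments lie in $S$,

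$$|f(i,k)|\le Cw(i,k), \tag{12}$$

$$|f(0,k+1)-f(0,k)|\le C\delta\,w(0,k)^2, \tag{13}$$

$$|f(i+1,k)-f(i,k)|\le C\delta\,w(i,k)^2. \tag{14}$$

*Proof. Step 1: construction of $f$ and proof of (12).* Let $\mathcal C=\{\delta(i+k)\le R\}$ and $k_*=\lfloor R\sqrt n\rfloor+1$. Let $\tau_*$ be the hitting time of $(0,k_*)$, and define

$$f(x)=E_x\int_0^{\tau_*}\bar h(Z_t)\,dt .$$

Then $Gf=-\bar h$ away from $(0,k_*)$. The equation holds at $(0,k_*)$ as well, because $\pi(Gf+\bar h)=0$ and $\pi(0,k_*)>0$.

Put $\sigma=\delta(k-i)$ and $M=\beta+2$. When $k<n$, the quantity $\sigma$ jumps by $\delta$ at rate $\Lambda$ and by $-\delta$ at rate $n-i$. Hence, for large $n$,

$$e^{-M\sigma}Ge^{M\sigma}\ge\Lambda(e^{M\delta}-1)-n(1-e^{-M\delta})\ge1,$$

since the middle expression tends to $M(M-\beta)>4$.

The coordinate $K_t$ increases only by unit steps, and only when $I_t=0$. So a chain started at $x\in\mathcal C$ has $K_t<k_*$ before $\tau_*$, and $\sigma\le R+1$ up to $\tau_*$. Dynkin's formula gives $E_x\int_0^{\tau_*}e^{M\sigma}\,dt\le e^{M(R+1)}$.

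As $\sigma\ge-R$ on $\mathcal C$, the expected time spent in $\mathcal C$ before $\tau_*$ is at most $e^{M(2R+1)}$. By the strong Markov property, this bound holds from every starting point. Dynkin's formula and (11) now give

$$E_x\int_0^{\tau_*}e^{\theta V(Z_t)}\,dt\le Ce^{\theta V(x)},$$

which proves (12).

*Step 2: the boundary.* We prove (13) together with

$$|f(j,k)-f(0,k)|\le C\delta j\,w(j,k)^2. \tag{15}$$

If $k>n^{3/4}$, then $\delta\,w(0,k)\ge c$, and both bounds follow from (12). So let $k\le n^{3/4}$. Put

$$d_k=f(0,k+1)-f(0,k),\qquad m_k=\max_{l<k}|d_l|,\qquad m_0=0,$$

$$\ell=1+\delta k,\qquad \eta=\frac1{16(\beta+1)},\qquad N=\Big\lfloor\frac{\eta\sqrt n}{\ell}\Big\rfloor .$$

For large $n$ we have $N\ge\eta\sqrt n/(2\ell)\ge2$.

Start the chain at $(j,k)$ with $j\le N$, and let $\tau$ be the first time that $I_t\in\{0,N\}$. For $\psi(i)=i(2N-i)$, at any state $(i,k')$ with $0<i<N$,

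$$G\psi=2(N-i)(\beta\sqrt n-i-k')-(n-i-k'+\Lambda)\le2N\beta\sqrt n-\Lambda\le-n/2 .$$

Dynkin's formula and $\psi(j)\le2Nj$ give

$$E\tau\le4Nj/n,\qquad P(I_\tau=N)\le2j/N .$$

Up to time $\tau$, the coordinate $K_t$ only decreases, at rate at most $k$. So $E[k-K_\tau]\le kE\tau\le4\eta j\le j/4$. From $f(j,k)=E\int_0^\tau\bar h(Z_t)\,dt+Ef(Z_\tau)$ and (12) we obtain

$$\begin{aligned}|f(j,k)-f(0,k)|&\le Cw(0,k)\big(E\tau+P(I_\tau=N)\big)+m_kE[k-K_\tau]\\&\le j\big(C\delta\ell\,w(0,k)+m_k/4\big).\end{aligned}\tag{16}$$

The Poisson equation at $(0,k)$ reads

$$\Lambda d_k+(n-k)\big(f(1,k)-f(0,k)\big)-k\,d_{k-1}=-\bar h(0,k),$$

where the term $k\,d_{k-1}$ is absent if $k=0$. Using (16) with $j=1$, we get for large $n$

$$|d_k|\le C\delta\ell\,w(0,k)+\Big(\frac13+\frac43n^{-1/4}\Big)m_k\le C\delta\ell\,w(0,k)+\frac{m_k}2 .$$

Since $\ell\,w(0,k)$ increases with $k$, induction gives $|d_k|\le2C\delta\ell\,w(0,k)$.

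Substituting this in (16) gives $|f(j,k)-f(0,k)|\le C\delta j\ell\,w(j,k)$ for $j\le N$. For $j>N$ the same bound follows from (12), because then $\delta j\ell\ge\eta$. As $\ell\le Cw(0,k)$, this proves (13) and (15).

*Step 3: the interior.* Now put $N=\lfloor\sqrt n\rfloor$, and again $\psi(r)=r(2N-r)$. Run two copies $(I_t,K_t)$ and $(I'_t,K_t)$ of the chain, with $I_0<I_0'$. They share the second coordinate, and their first coordinates jump on independent clocks. Stop when $I_t=0$ or $I'_t-I_t\in\{0,N\}$. The stopping time has finite mean, and until then each copy has generator $G$.

Let $\tilde G$ be the joint generator. At a state $(i,i',k)$ put

$$r=i'-i,\qquad \omega=w(i',k)^2,\qquad \Delta=f(i',k)-f(i,k).$$

Before stopping, $r$ has drift $-r$ and jump rate at least $2\Lambda$. So $\tilde G\psi(r)\le-2\Lambda\le-3n/2$. Also $\tilde G\omega\le(2\theta\beta+8\theta^2)\omega$.

Only jumps of $I'$ change both $\psi(r)$ and $\omega$. They occur at rate at most $2n$, change $\psi$ by at most $2N$, and change $\omega$ by at most $4\theta\delta\omega$. Since $0\le\psi\le n$, our choice of $\theta$ gives

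$$\tilde G(\psi\omega)\le n\omega\big(-\tfrac32+2\theta\beta+8\theta^2+16\theta\big)\le-n\omega .$$

On the other hand, $|\tilde G\Delta|=|\bar h(i',k)-\bar h(i,k)|\le C\omega$.

At the stopping states we have $|\Delta|\le C\psi\omega/n$. This is trivial if $r=0$, and it follows from (12) if $r=N$. If $i=0$, it follows from (15), because $\psi(r)/n\ge\delta r/2$.

So, for a large constant $C'$, both processes $C'\psi\omega/n\pm\Delta$ are supermartingales up to the stopping time and are nonnegative at that time. Hence $|\Delta|\le C'\psi\omega/n$ at the initial state. Taking $r=1$ gives (14). ∎

## 5. Proof of the local limit bound (3)

Let $|h|\le w$, and let $f$ be given by Proposition 7. It suffices to prove

$$|Eh(I,K)-\pi h|\le Ce^{-c\sqrt n}\quad\text{for every }b, \tag{17}$$

$$|Eh(\hat I,\hat K)-\pi h|\le C\delta. \tag{18}$$

Then (3) follows by taking $h$ to be $w$ times the sign of the difference of the two probabilities.

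### 5.1 Removing the buffer size

By the table in Section 3,

$$G_bf(I,K)=Gf(I,K)+Q_3\big(f(I,K)-f(I,K-1)\big).$$

The left side has stationary mean zero. By (12), Cauchy–Schwarz and Lemma 6,

$$|E\bar h(I,K)|\le Cn\,E[w(I,K);T>0]\le Cn\,P(T>0)^{1/2}\le Ce^{-c\sqrt n}.$$

This is (17).

### 5.2 The Poisson transform

Extend $f$ by zero to $\mathbb N^2$, and define on all of $\mathbb N^2$

$$\begin{aligned}G^\circ f(i,k)={}&\Lambda1_{\{i>0\}}\big(f(i-1,k)-f(i,k)\big)+\Lambda1_{\{i=0\}}\big(f(0,k+1)-f(0,k)\big)\\&+(n-i-k)\big(f(i+1,k)-f(i,k)\big)+k\big(f(i,k-1)-f(i,k)\big).\end{aligned}$$

If $i+k<n$, then $G^\circ f=Gf=-\bar h$. If $i+k\ge n$, then $|G^\circ f|\le Cnw$ and $w\ge e^{\theta\sqrt n}\ge cn^{3/2}$. Therefore (12)–(14) hold on all of $\mathbb N^2$, and

$$|G^\circ f+\bar h|\le C\delta w^2\quad\text{on }\mathbb N^2. \tag{19}$$

For $i\ge0$ and $z\ge0$, put

$$\Phi_i(z)=Ef(i,\Pi(z)),\qquad \Theta_i(z)=E\,G^\circ f(i,\Pi(z)),$$

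$$g_i=\Phi_{i+1}-\Phi_i,\qquad g_{-1}=-\Phi_0',\qquad s_i=g_i-g_{i-1}.$$

The definition of $g_{-1}$ corresponds to the boundary convention $f(-1,k)=f(0,k+1)$ of [6].

For a finitely supported $p:\mathbb N\to\mathbb R$, let $\tilde p(z)=Ep(\Pi(z))$. Writing $\Pi$ for $\Pi(z)$, we have

$$E[p(\Pi+1)-p(\Pi)]=\tilde p',\qquad E[\Pi\,p(\Pi)]=z(\tilde p+\tilde p'),\qquad E[\Pi\,p(\Pi-1)]=z\tilde p .$$

Hence, for every $i\ge0$,

$$\Theta_i=-\Lambda g_{i-1}+(n-i-z)g_i-zg_i'-z\Phi_i'.$$

With $\mu=n-\Lambda=\beta\sqrt n$, this reads

$$\Theta_i=\Lambda s_i+(\mu-i-z)g_i-z\Phi_{i+1}' . \tag{20}$$

### 5.3 The interpolant

For $y\in\mathbb R_+^2$, write $y_2/\delta=z$ and $y_1/\delta=\xi=i+u$, with $i\in\mathbb N$ and $0\le u<1$. In these variables,

$$\mathcal A=n\partial_\xi^2+(\mu-\xi-z)\partial_\xi-z\partial_z .$$

Define

$$F=\Phi_{i+1}+r,\qquad r=\tfrac12\big[g_{-1}-(1-u)^2g_{i-1}+u^2g_i\big]-g_i .$$

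Then $\partial_\xi F=(1-u)g_{i-1}+ug_i$ and $\partial_\xi^2F=s_i$. Both $F$ and $\partial_\xi F$ are continuous across integer values of $\xi$. Each $\Phi_i$ is a polynomial times $e^{-z}$, and $\Phi_i=0$ for $i>n$. So $F$ is admissible.

At $\xi=0$ we have $F=\Phi_0$ and $\partial_\xi F=g_{-1}=-\Phi_0'$. Thus the boundary term in (5) vanishes identically, and

$$E\,\mathcal AF(Y)=0. \tag{21}$$

Put $a=[u\mu+(1-u)(\xi+z)]/\Lambda$. Since $\partial_\xi F=g_i-(1-u)s_i$, subtracting (20) gives

$$\mathcal AF-\Theta_i=a\Lambda s_i-ug_i-z\partial_zr .$$

Use (20) once more to eliminate $\Lambda s_i$. As $\partial_za=(1-u)/\Lambda$, we obtain the exact identity

$$\mathcal AF-\Theta_i=\mathcal E_1+z\partial_z\mathcal E_2, \tag{22}$$

where

$$\mathcal E_1=a\Theta_i-a(\mu-i-z)g_i-ug_i-\frac{(1-u)z}\Lambda\Phi_{i+1},\qquad \mathcal E_2=a\Phi_{i+1}-r .$$

### 5.4 Bounding the error

For $0\le t\le1$ we have $Ee^{t\Pi(z)}\le e^{2tz}$. So (12)–(14) and (19) give

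$$|\Phi_{i+1}|+|\Theta_i|\le Ce^{4\theta|y|},\qquad |g_{-1}|+|g_{i-1}|+|g_i|\le C\delta e^{4\theta|y|}.$$

Also $a+z/\Lambda\le C\delta(1+|y|)$ and $|\mu-i-z|\le C\delta^{-1}(1+|y|)$. Therefore

$$|\mathcal E_1|+|\mathcal E_2|\le C\delta e^{5\theta|y|}.$$

Evaluate (22) at $Y$ and take expectations. Since $5\theta\le\theta_0$, we have $E|\mathcal E_1(Y)|\le C\delta$. Since $z\partial_z=y_2\partial_2$, Corollary 5 applied to $\mathcal E_2$ bounds the expectation of the last term by $C\delta$ in absolute value. With (21), this gives

$$|E\,G^\circ f(\hat I,\hat K)|=|E\,\Theta_{\hat I}(Y_2/\delta)|\le C\delta .$$

Now (19) and $Ew(\hat I,\hat K)^2\le C$ give (18). This proves (3). ∎

The bound on $ET$ in Theorem 1 is part of Lemma 6. The lower bound is proved in Section 6.3.

## 6. Sharp rates

### 6.1 Removing the Poisson randomization

For a Borel function $v$ with $|v|\le1$ and for $x\ge0$, put

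$$\varepsilon_v(x)=E[v(Y_1);\hat X_2\le x]-E[v(Y_1);Y_2\le x].$$

**Lemma 8.** With $m=\lfloor x/\delta\rfloor+1$,

$$|\varepsilon_v(x)|\le C\min\big(\delta^\alpha m^{\alpha-1},\ \delta^{-1}m^{-2}\big).$$

*Proof.* Let $P_v(y)=E[v(Y_1);Y_2\le y]$. Let $J_m$ be the $m$th jump time of $\Pi$, which has the Gamma$(m,1)$ law. Since $\{\hat X_2\le x\}=\{Y_2<\delta J_m\}$,

$$\varepsilon_v(x)=EP_v(\delta J_m)-P_v(x). \tag{23}$$

Let $q\in\{\alpha,-1\}$. We must show $|\varepsilon_v(x)|\le C\delta^qm^{q-1}$. By (7) and (8),

$$|P_v(y)|\le Cy^\alpha,\qquad |P_v'(y)|\le Cy^{q-1},\qquad |P_v''(y)|\le Cy^{q-2}.$$

The first bound settles the case $m\le6$.

Let $m\ge7$. The second bound gives $|P_v(\delta m)-P_v(x)|\le C\delta^qm^{q-1}$. Since $EJ_m=m$, Taylor's formula and the third bound give

$$|EP_v(\delta J_m)-P_v(\delta m)|\le C\delta^q\,E\big[(J_m-m)^2(m^{q-2}+J_m^{q-2})\big]\le C\delta^qm^{q-1}.$$

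The last step uses Cauchy–Schwarz, $E(J_m-m)^4\le9m^2$ and $E(m/J_m)^6\le C$. ∎

### 6.2 The upper bounds in Theorem 2

We have $d_W(\mathbf X,\mathbf Y)\le\delta ET+d_W(X,\hat X)+d_W(\hat X,Y)$. The first two terms are at most $C\delta$, by Lemma 6 and (3).

For the third, let $h$ be 1-Lipschitz. By mollification we may assume that it is $C^1$. Then $|h(\hat X)-h(Y_1,\hat X_2)|\le\delta$, and

$$h(Y_1,\hat X_2)-h(Y)=\int_0^\infty\partial_2h(Y_1,x)\big(1\{Y_2\le x\}-1\{\hat X_2\le x\}\big)\,dx .$$

Apply Lemma 8 with $v=\partial_2h(\cdot,x)$ for each $x$. The expectation of the integral is at most, in absolute value,

$$C\delta\Big(\sum_{m\le1/\delta}\delta^\alpha m^{\alpha-1}+\sum_{m>1/\delta}\delta^{-1}m^{-2}\Big)\le C\delta .$$

Hence $d_W(\mathbf X,\mathbf Y)\le C\delta$.

For (4), let $\|h\|_*\le1$. By (3), $|Eh(X)-Eh(\hat X)|\le C\delta$. Since $E[\hat X_2\mid Y]=Y_2$, Taylor's formula gives

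$$|Eh(\hat X)-Eh(Y)|\le E\big[\big(\delta+(\hat X_2-Y_2)^2\big)e^{\theta(|Y|+\hat X_2)}\big].$$

This is at most $C\delta$ by Cauchy–Schwarz, because

$$E(\hat X_2-Y_2)^4=3\delta^2EY_2^2+\delta^3EY_2,\qquad Ee^{2\theta(|Y|+\hat X_2)}\le Ee^{6\theta|Y|}<\infty. \qquad ∎$$

### 6.3 The lower bounds in Theorems 1 and 2

Let $\sigma(x)=x_2-x_1$ and $q(x)=\sigma(x)(x_1-\beta)$. Then $(\partial_1+\partial_2)\sigma=0$, $\mathcal A\sigma=x_1-\beta$ and $\mathcal A\sigma^2=2q+2$. So (5) gives

$$EY_1=\beta,\qquad Eq(Y)=-1 .$$

For the chain with $b=1$, at states with $k<n$,

$$G\sigma=x_1-\beta,\qquad G\sigma^2=2q+2-\delta(\beta+x_1).$$

The one remaining state has probability at most $Ce^{-c\sqrt n}$, by Lemma 6. Taking stationary expectations and using (17), we obtain for every $b$

$$EX_1=\beta+o(\delta),\qquad Eq(X)-Eq(Y)=\beta\delta+o(\delta). \tag{24}$$

Let $\chi\in C_c^\infty(\mathbb R^2)$ equal one near the origin, and put $h_t(x)=q(x)\chi(x/t)$. Then $\|q-h_t\|_*\to0$ as $t\to\infty$. By (4) and (24), there is $t=t(\beta)$ such that $Eh_t(X)-Eh_t(Y)\ge\beta\delta/2$ for large $n$. A fixed positive multiple of $h_t$ has first and second derivatives bounded by one. Hence $d_{\mathcal M_2}\ge c\delta$, which completes the proof of Theorem 2.

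Since $Y_1$ has a density, the fractional part of $Y_1/\delta$ converges in law to a uniform variable. So (24) gives $EX_1-E\hat X_1=\delta/2+o(\delta)$. By (3), there is $t=t(\beta)$ with

$$|E(X_1-t)^+-E(\hat X_1-t)^+|\le\delta/8.$$

For large $n$ it follows that

$$t\,d_{TV}(X,\hat X)\ge E\min(X_1,t)-E\min(\hat X_1,t)\ge\delta/4 .$$

This completes the proof of Theorem 1. ∎

### 6.4 Proof of Theorem 3

The properties of $\alpha$ were proved in Section 2.2. For $0\le v\le1$, put $A_v=\kappa\langle v,\phi\rangle/\alpha$, and let $A=\kappa\langle1,\phi\rangle/\alpha$. Then $A>0$ and $0\le A_v\le A$. By (7) and (9),

$$|P_v(y)-A_vy^\alpha|\le Cy^{\alpha'}\qquad(y\ge0).$$

With $v=1$, this gives $P(Y_2\le y)\sim Ay^\alpha$. By (23), for $m-1\le t<m$,

$$\varepsilon_v(\delta t)=A_v\,\delta^\alpha\big(EJ_m^\alpha-t^\alpha\big)+O\big((\delta m)^{\alpha'}\big). \tag{25}$$

Take $v=1$ and $t=0$. Since $EJ_1^\alpha=\Gamma(1+\alpha)$, and $\delta=o(\delta^\alpha)$, (3) gives

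$$d_{\rm Kol}(X,Y)\ge P(K=0)=P(\hat K=0)+O(\delta)\sim A\,\Gamma(1+\alpha)\,\delta^\alpha .$$

For the matching upper bound, (3) and the density bound (6) give

$$d_{\rm Kol}(X,Y)\le\sup_{0\le v\le1}\ \sup_{x\ge0}|\varepsilon_v(x)|+C\delta .$$

We claim that $|EJ_m^\alpha-t^\alpha|\le\Gamma(1+\alpha)$ whenever $m-1\le t<m$. For $m=1$ this holds because $\Gamma(1+\alpha)>1/2$. For $m\ge2$, we have $EJ_m=m$ and $EJ_m^{-1}=1/(m-1)$. Jensen's inequality then gives $(m-1)^\alpha\le EJ_m^\alpha\le m^\alpha$. So

$$|EJ_m^\alpha-t^\alpha|\le m^\alpha-(m-1)^\alpha\le\alpha\le\alpha\Gamma(\alpha)=\Gamma(1+\alpha).$$

Fix an integer $M$. Use (25) for $m\le M$ and Lemma 8 for $m>M$. This gives

$$\limsup_{n\to\infty}\ \sup_b\ \delta^{-\alpha}d_{\rm Kol}(X,Y)\le\max\big(A\,\Gamma(1+\alpha),\ CM^{\alpha-1}\big).$$

Letting $M\to\infty$ completes the proof. ∎
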